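\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vphi}{\varphi}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\euc}{g_{\mathrm{euc}}}

\title[A short proof of $d_p$ $\epsilon$-regularity]{A short proof of the
$\epsilon$-regularity theorem for entropy and scalar curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

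\begin{document}

\begin{abstract}
Lee, Naber and Neumayer proved that a manifold whose scalar curvature and
Perelman entropy are almost nonnegative is locally close to Euclidean space in
the $d_p$ distance. We give a short proof of this theorem. The core of the
original argument is a multiscale decomposition of a Ricci flow into good and
bad sets. We replace it by one integration by parts in space and one integration
in time at each fixed point. No covering argument, stopping time or Moser
iteration is needed. The proof works for every finite $p>n$, and the lower bound
on the scalar curvature does not have to be small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory for a curvature condition usually starts from an
$\epsilon$-regularity theorem, which says that a space that is almost as
noncollapsed as Euclidean space must resemble it. For Ricci curvature bounded
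below this is the work of Colding and Cheeger--Colding \cite{Colding,CC}. There,
noncollapsing is measured by volume and resemblance by the Gromov--Hausdorff
distance.

For scalar curvature bounded below, the corresponding theorem is due to Lee,
Naber and Neumayer \cite{LNN}, with Perelman's entropy in the role of volume.
Their examples show that the geodesic distance can degenerate under these
hypotheses. What remains under control is the following family of distances,
which they introduced.

\begin{definition}[$d_p$ distance]
Let $(M^n,g)$ be a Riemannian manifold and let $n<p<\infty$. Call a continuous
function $f\in W^{1,p}_{loc}(M)$ \emph{admissible} if
$\int_M|\na f|^p\,d\vol_g\le1$. Set
\[
 d_{p,g}(x,y)=\sup\{|f(x)-f(y)| : f\text{ admissible}\},\qquad
 \B_{p,g}(x,r)=\{y\in M : d_{p,g}(x,y)<r\}.
\]
\end{definition}

The purpose of this paper is to give a short proof of their theorem. All
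manifolds are connected, without boundary, and of dimension $n\ge2$.

\subsection{The $\epsilon$-Regularity Theorem}

For $\tau>0$, Perelman's functional \cite{Perelman} is
\[
 \W(g,f,\tau)=\int_M\big\{\tau(|\na f|^2+R)+f-n\big\}\,u\,d\vol_g,
 \qquad u=(4\pi\tau)^{-n/2}e^{-f}.
\]
The entropy $\mu(g,\tau)$ is its infimum over smooth $f$ with
$\int_M u\,d\vol_g=1$ and $\sqrt u\in W^{1,2}(M)$, and
$\nu(g,\tau)=\inf_{0<\tau'<\tau}\mu(g,\tau')$. We write $B(0,L)$ for a round
ball in $\R^n$ and $|E|$ for the Lebesgue measure of $E\subset\R^n$.

\begin{theorem}[$\epsilon$-regularity]\label{thm:main}
Fix $n\ge2$, $p\in(n,\infty)$, $K\ge0$ and $\e\in(0,1)$. There is
$\delta=\delta(n,p,K,\e)>0$ with the following property. If $(M^n,g)$ is
complete, has bounded curvature, and satisfies
\begin{equation}\label{eq:hyp}
 R\ge-K,\qquad\qquad \nu(g,2)\ge-\delta,
\end{equation}
then for every $x\in M$ and $0<r\le2$,
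\begin{gather}
 d_{GH}\big((\B_{p,g}(x,r),d_{p,g}),\,(\B_{p,\euc}(0,r),d_{p,\euc})\big)\le\e r,
 \label{eq:GH}\\
 (1-\e)\,|\B_{p,\euc}(0,r)|\le\vol_g(\B_{p,g}(x,r))
 \le(1+\e)\,|\B_{p,\euc}(0,r)|.\label{eq:vol}
\end{gather}
Consequently
$\vol_g(\B_{p,g}(x,2r))\le\frac{1+\e}{1-\e}\,2^{np/(p-n)}\,\vol_g(\B_{p,g}(x,r))$
for $0<r\le1$.
\end{theorem}

\begin{remark}
The main theorem of Lee, Naber and Neumayer \cite[Theorem 1.7]{LNN} assumes
$p\ge n+1$ and $R\ge-\delta$. It follows from Theorem~\ref{thm:main} by taking
$K=1$ and $\delta\le1$. As in \cite{LNN}, the constant $\delta$ is independent
of the bound on the full curvature tensor. We do not revisit the examples or the
structure theory of limit spaces developed there.
\end{remark}

Theorem~\ref{thm:main} will be deduced from the next statement, which provides
large charts in which the metric is almost Euclidean in an integral sense.

\begin{theorem}[$L^P$ convergence of the metric coefficients]\label{thm:charts}
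Let $(M_i^n,g_i,x_i)$ be complete pointed manifolds, each with bounded
curvature, such that $R_{g_i}\ge-K$ and $\nu(g_i,2)\ge-\delta_i$, where $K\ge0$
is fixed and $\delta_i\to0$. Along a subsequence there are radii $L_i\to\infty$,
smooth embeddings $\Phi_i:B(0,L_i)\to M_i$ with $\Phi_i(0)=x_i$, and continuous
functions $\Lambda_i\ge1$ on $B(0,L_i)$ such that
\begin{equation}\label{eq:charts}
 \Lambda_i^{-2}\euc\le\Phi_i^*g_i\le\Lambda_i^2\euc,
 \qquad\qquad \int_B(\Lambda_i^P-1)\,dy\to0
\end{equation}
for every ball $B\subset\R^n$ and every $P\in[1,\infty)$.
\end{theorem}

\begin{remark}
In either of the two metrics we have
$|\Phi_i^*g_i-\euc|\le\sqrt n\,(\Lambda_i^2-1)$, and the volume forms differ by
a factor of at most $\Lambda_i^n$. Since
$(\Lambda_i^2-1)^P\Lambda_i^n\le\Lambda_i^{2P+n}-1$, the $L^P$ norm of
$\Phi_i^*g_i-\euc$ on $B(0,1)$ tends to zero with respect to both metrics. This
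is the sequential form of the coefficient estimates in
\cite[Theorem 1.11]{LNN}.
\end{remark}

\subsection{Outline of the Proof and Earlier Work}

We keep the overall plan of \cite{LNN}. The entropy bound gives a Ricci flow
$g(t)$ on $[0,1]$ with $|\Ric|\le\lambda/t$ for a small $\lambda$, and $g(1)$ is
almost Euclidean. The difficulty is to compare $g(0)$ with $g(1)$, because $1/t$
is not integrable.

In \cite[Sections 4--6]{LNN} this comparison starts from an integral bound for
the Ricci curvature, proved with Zhang's heat kernel lower bound \cite{Zhang}.
Moser iteration makes the bound pointwise on good regions. A stopping time, a
Vitali lemma for balls from different time slices, and an induction over scales
then decompose a ball into sets of controlled distortion. Later work such as
\cite{Neumayer,MY} relies on this decomposition or its consequences, and we know
of no earlier proof that avoids it.

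Our observation is that no decomposition is needed. The distortion between
$g(t)$ and $g(1)$ at a point is at most $D_t=\exp\int_t^1|\Ric|\,ds$, and
trivially $D_t\le t^{-\lambda}$. Inserting this trivial bound into the
differential equation for $D_t^P$ gives
\begin{equation}\label{eq:idea}
 D_0^P-1=P\int_0^1D_t^P\,|\Ric|\,dt\le P\int_0^1t^{-P\lambda}\,|\Ric|\,dt .
\end{equation}
The right-hand side is linear in $|\Ric|$. Hence a single weighted integral
estimate, at scale one, controls $D_0$ in $L^P$. That estimate also has a direct
proof: we test the evolution equation of $R$ against $t^{3/4}\vphi$, with a
cutoff $\vphi$ that does not depend on time.

These two steps, carried out in Sections~\ref{sec:ricci} and \ref{sec:LP}, are
the contribution of this paper. The identity in \eqref{eq:idea} is the familiar
first step in exponential integrability arguments such as Khas'minskii's
\cite{Khasminskii}; here it does not have to be iterated. Obtaining integral
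curvature bounds from the evolution of $R$ is also an established idea; see
\cite{TianWang}, \cite[Section 5]{Wang} and \cite[Section 4]{LNN}.

Section~\ref{sec:prelim} contains nothing new. It lists the standard Ricci flow
theorems that we quote and derives from them the curvature estimate
\cite[Theorem 3.2]{LNN}. The argument there goes back to Perelman
\cite{Perelman} and Hein--Naber \cite{HN}; for local versions see
\cite{Wang,HP}. In Section~\ref{sec:eps} we pass from
Theorem~\ref{thm:charts} to Theorem~\ref{thm:main} by condensing the cutoff and
compactness arguments of \cite[Section 7]{LNN}. Related convergence results for
a modified $d_p$ distance appear in \cite{AB}. No result of \cite{LNN} is used
without proof.

\section{Preliminaries}\label{sec:prelim}

In this section we recall five standard facts, (F1)--(F5), and use them to
produce the Ricci flow with which we work.

\subsection{Ricci flows}

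Along a Ricci flow $\pa_tg=-2\Ric$ we write $dV_t=d\vol_{g(t)}$. Then
\begin{equation}\label{eq:evol}
 \pa_tR=\Delta R+2|\Ric|^2,\qquad\qquad \pa_t\,dV_t=-R\,dV_t .
\end{equation}
We call a smooth flow \emph{regular} if its time slices are complete and its
curvature is bounded on each compact time interval. The first two facts are due
to Hamilton \cite{Hamilton82} and Shi \cite{Shi}; see also \cite{CLN}.

\begin{enumerate}
\item[(F1)] \emph{Existence.} A complete metric of bounded curvature is the
initial value of a regular flow on an interval $[0,T)$, where either $T=\infty$
or $|\Rm|$ is unbounded on $M\times[0,T)$. By the maximum principle, a bound
$R\ge-K$ is preserved.

\item[(F2)] \emph{Derivative estimates.} If a regular flow satisfies
$|\Rm|\le A\le1/s$ on $M\times[t-s,t]$, then
$|\na^k\Rm|\le C(n,k)\,A\,s^{-k/2}$ at time $t$.
\end{enumerate}

By (F2), $\pa_t|\Rm|^2$ is bounded on compact intervals of positive times, so
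$\sup_M|\Rm_{g(t)}|$ is continuous for $t>0$. Taking $s=t/2$ in (F2), we also
see that for $a\le1$,
\begin{equation}\label{eq:shi}
 |\Rm|\le a\,t^{-1}\ \text{ on }M\times(0,1]
 \quad\Longrightarrow\quad
 |\na\Rm|\le C(n)\,a\,t^{-3/2}\ \text{ on }M\times(0,1].
\end{equation}

\subsection{Perelman's entropy}

The entropy scales by $\mu(\rho^{-2}g,\tau)=\mu(g,\rho^2\tau)$. Thus both
conditions in \eqref{eq:hyp} are preserved when $g$ is replaced by $\rho^{-2}g$
with $\rho\le1$. On a complete manifold of bounded curvature, the substitution
$w=\sqrt u$ and the usual approximation give
\[
 \mu(g,\tau)=\inf_w\int_M\big\{\tau(4|\na w|^2+Rw^2)-w^2\log w^2\big\}\,d\vol_g
 -n-\frac n2\log(4\pi\tau),
\]
where $w\in C_c^\infty(M)$ and $\|w\|_{L^2}=1$. Since these test functions have
compact support, lower bounds on $\mu$ pass to smooth pointed limits that are
complete with bounded curvature.

The next two facts are due to Perelman \cite{Perelman}. See
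\cite[Section 7]{CTY} for noncompact manifolds and \cite[Section 2.2]{HN} for
the form stated here.

\begin{enumerate}
\item[(F3)] \emph{Monotonicity.} A regular flow on $[0,t]$ satisfies
$\mu(g(t),\tau)\ge\mu(g(0),\tau+t)$ for all $\tau>0$.

\item[(F4)] \emph{Entropy formula.} Let $(N,h(t))_{t\in(0,1]}$ be a regular
flow, put $\tau=1-t$, and let $u=(4\pi\tau)^{-n/2}e^{-f}$ be the conjugate heat
kernel based at a point of $N\times\{1\}$. For $0<s<1$,
\[
 \mu(h(s),1-s)\le\W(h(s),f(s),1-s)
 =-\int_s^1 2\tau\int_N\Big|\Ric+\na^2f-\frac h{2\tau}\Big|^2u\,dV_t\,dt .
\]
\end{enumerate}

The last fact is Hamilton's compactness theorem \cite{Hamilton95}. Its
injectivity radius hypothesis is supplied by Perelman's no local collapsing
theorem \cite[Section 4]{Perelman} together with \cite{CGT}.

\begin{enumerate}
\item[(F5)] \emph{Compactness.} A sequence of pointed regular flows
$(M_i^n,g_i(t),x_i)_{t\in(0,1]}$ with $|\Rm|\le1/t$ and $\nu(g_i(1),1)\ge-1$ has
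a subsequence that converges, in the smooth pointed Cheeger--Gromov sense, to a
regular flow on $(0,1]$.
\end{enumerate}

\subsection{Existence time and curvature decay}

We first identify the limits of flows whose entropy tends to zero.

\begin{lemma}[Euclidean limits]\label{lem:limit}
Let $(M_i^n,g_i(t),x_i)_{t\in[0,1]}$ be regular flows with $|\Rm|\le1/t$ and
$\nu(g_i(0),2)\ge-\delta_i$, where $\delta_i\to0$. Then a subsequence of
$(M_i,g_i(1),x_i)$ converges smoothly to $(\R^n,\euc,0)$.
\end{lemma}

\begin{proof}
By (F3), $\nu(g_i(t),1)\ge-\delta_i$ for all $t\in[0,1]$. By (F5), a subsequence
converges to a regular flow $(N,h(t))_{t\in(0,1]}$, which satisfies
$|\Rm|\le1/t$ and $\nu(h(t),1)\ge0$. So (F4) forces
\begin{equation}\label{eq:soliton}
 \Ric+\na^2f=\frac h{2\tau}\qquad\text{on }N\times(0,1).
\end{equation}
In particular $\na^2f$ is bounded and $\na f$ grows at most linearly, locally
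uniformly in $t$. Therefore $-\na f$ generates diffeomorphisms $\psi_t$ of $N$
for $t\in(0,1)$, and \eqref{eq:soliton} says that
$\pa_t(\tau^{-1}\psi_t^*h)=0$. Hence $\tau\sup_N|\Rm_{h(t)}|$ is constant in
$t$. It is at most $\tau/t$, which tends to zero as $t\to1$. Thus $h$ is flat
and independent of $t$.

Write $N=\R^n/\Gamma$. By \eqref{eq:soliton}, the lift of $f(\cdot,1/2)$ to
$\R^n$ has Hessian $\euc$. It therefore has exactly one critical point, which
$\Gamma$ must fix. Since $\Gamma$ acts freely, it is trivial.
\end{proof}

\begin{proposition}[Curvature decay]\label{prop:decay}
For each $a\in(0,1)$ there is $\delta=\delta(n,a)>0$ with the following
property. If $(M^n,g)$ is complete with bounded curvature and
$\nu(g,2)\ge-\delta$, then the flow given by {\rm(F1)} exists on $[0,1]$ and
satisfies $|\Rm|\le a/t$ there.
\end{proposition}

\begin{proof}
Otherwise there are flows $(M_i,g_i(t))_{t\in[0,T_i)}$ as in (F1), with
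$\nu(g_i(0),2)\ge-1/i$, for which the conclusion fails. The function
$t\sup_{M_i}|\Rm_{g_i(t)}|$ is continuous, vanishes at $t=0$, and is unbounded
if $T_i<\infty$. So it takes the value $a$ at a first time $t_i\in(0,1]$. The
rescaled flows $t_i^{-1}g_i(t_it)$, $t\in[0,1]$, satisfy the hypotheses of
Lemma~\ref{lem:limit}, and we may base them at points where $|\Rm|\ge a/2$ at
time $1$. This contradicts the lemma.
\end{proof}

\section{An integral estimate for the Ricci curvature}\label{sec:ricci}

The goal of this section is the weighted estimate that will bound the right-hand
side of \eqref{eq:idea}. The argument uses neither completeness nor entropy. We
consider a Ricci flow that is smooth on $M\times[0,1]$ and satisfies, for some
$0<\lambda\le1/16$ and all $t\in(0,1]$,
\begin{equation}\label{eq:lambda}
 |\Ric|+|R|\le\lambda t^{-1},\qquad |\na R|\le\lambda t^{-3/2},\qquad
 R\ge-\lambda t^{-1/2}.
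\end{equation}
For $x\in M$ and $t\in[0,1]$, define the distortion
\[
 D_t(x)=\exp\int_t^1|\Ric|(x,s)\,ds .
\]
Every nonzero tangent vector $v$ satisfies $|\pa_t\log g(v,v)|\le2|\Ric|$, and
so
\begin{equation}\label{eq:metric}
 D_t^{-2}g(1)\le g(t)\le D_t^2\,g(1),\qquad\qquad 1\le D_t\le t^{-\lambda}.
\end{equation}
Similarly $dV_t=\exp\big(\int_t^1R\,ds\big)\,dV_1$. Since $e^{-2\lambda}\ge1/2$,
the two bounds on $R$ give
\begin{equation}\label{eq:volform}
 \tfrac12\,dV_1\le dV_t\le t^{-\lambda}\,dV_1 .
\end{equation}
For a nonnegative function $\vphi\in C_c^\infty(M)$ we set
\[
 \|\vphi\|=\int_M\big(\vphi+|\na\vphi|_{g(1)}\big)\,dV_1 .
\]

\begin{proposition}[Weighted Ricci estimate]\label{prop:ricci}
If \eqref{eq:lambda} holds, then every nonnegative $\vphi\in C_c^\infty(M)$
satisfies
\[
 \int_0^1t^{3/4}\int_M|\Ric_{g(t)}|^2\,\vphi\,dV_1\,dt\le9\lambda\|\vphi\| .
\]
\end{proposition}

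\begin{proof}
By \eqref{eq:evol} and one integration by parts,
\[
 \frac d{dt}\Big(t^{3/4}\int_MR\,\vphi\,dV_t\Big)
 =t^{3/4}\int_M\Big\{2|\Ric|^2\vphi+\Big(\frac3{4t}-R\Big)R\,\vphi
 -\langle\na R,\na\vphi\rangle\Big\}\,dV_t .
\]
Since $|R|\le1/(4t)$, the factor $\frac3{4t}-R$ lies between $0$ and $1/t$.
Hence \eqref{eq:lambda} and \eqref{eq:metric} give
\[
 \Big(\frac3{4t}-R\Big)R\ge-\lambda t^{-3/2},\qquad\qquad
 |\langle\na R,\na\vphi\rangle|\le\lambda t^{-3/2-\lambda}\,|\na\vphi|_{g(1)} .
\]
Using \eqref{eq:volform} and $3/4+2\lambda\le7/8$, we obtain
\[
 \frac d{dt}\Big(t^{3/4}\int_MR\,\vphi\,dV_t\Big)
 \ge t^{3/4}\int_M|\Ric|^2\vphi\,dV_1-\lambda t^{-7/8}\|\vphi\| .
\]
The quantity being differentiated vanishes at $t=0$ and is at most
$\lambda\|\vphi\|$ at $t=1$. Since $\int_0^1t^{-7/8}\,dt=8$, integration over
$(0,1)$ proves the claim.
\end{proof}

\section{$L^P$ convergence of the metric coefficients}\label{sec:LP}

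In this section we estimate the distortion between times $0$ and $1$, and then
prove Theorem~\ref{thm:charts}. The following proposition takes the place of the
decomposition theorem of \cite{LNN}.

\begin{proposition}[Distortion estimate]\label{prop:distortion}
Assume \eqref{eq:lambda} and let $1\le P\le1/(16\lambda)$. Then every
nonnegative $\vphi\in C_c^\infty(M)$ satisfies
\[
 \int_M(D_0^P-1)\,\vphi\,dV_1\le9P\sqrt\lambda\,\|\vphi\| .
\]
\end{proposition}

\begin{proof}
At each point of $M$ we have $\pa_tD_t^P=-P|\Ric|D_t^P$ and $D_1=1$. Moreover
$D_t^P\le t^{-1/16}$ by \eqref{eq:metric}. Therefore
\[
 D_0^P-1\le P\int_0^1t^{-1/16}\,|\Ric|\,dt .
\]
Integrate against $\vphi\,dV_1$. By the Cauchy--Schwarz inequality and
Proposition~\ref{prop:ricci},
\begin{align*}
 \int_M(D_0^P-1)\,\vphi\,dV_1
 &\le P\Big(\int_0^1t^{3/4}\int_M|\Ric|^2\vphi\,dV_1\,dt\Big)^{1/2}
       \Big(\int_0^1t^{-7/8}\int_M\vphi\,dV_1\,dt\Big)^{1/2}\\
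 &\le P\sqrt{72\lambda}\,\|\vphi\| .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
By Proposition~\ref{prop:decay}, for large $i$ the flow $g_i(t)$ starting at
$g_i$ exists on $[0,1]$ and satisfies $|\Rm|\le a_i/t$, where $0<a_i\to0$.
Together with \eqref{eq:shi}, this gives $|\Ric|+|R|\le Ca_it^{-1}$ and
$|\na R|\le Ca_it^{-3/2}$ with $C=C(n)$. The bound $R\ge-K$ is preserved, so
\[
 R\ge-\min\{K,\,Ca_it^{-1}\}\ge-\sqrt{CKa_i}\;t^{-1/2}.
\]
Thus \eqref{eq:lambda} holds with $\lambda_i=Ca_i+\sqrt{CKa_i}\to0$. Let
$D_{i,0}$ denote the function $D_0$ of the $i$th flow.

By Lemma~\ref{lem:limit}, along a subsequence there are embeddings
$\Phi_i:B(0,L_i)\to M_i$ with $\Phi_i(0)=x_i$ and $L_i\to\infty$, such that
$\Phi_i^*g_i(1)\to\euc$ locally uniformly. If we let $L_i$ grow slowly enough,
then
\begin{equation}\label{eq:timeone}
 c_i^{-2}\euc\le\Phi_i^*g_i(1)\le c_i^2\euc\qquad\text{on }B(0,L_i)
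\end{equation}
for constants $c_i\ge1$ tending to $1$. Put
$\Lambda_i=c_i\,(D_{i,0}\circ\Phi_i)$. The first part of \eqref{eq:charts}
follows from \eqref{eq:metric} and \eqref{eq:timeone}.

Now fix $B$ and $P$, and choose a nonnegative $\vphi\in C_c^\infty(\R^n)$ equal
to $1$ on $B$. For large $i$, Proposition~\ref{prop:distortion} applies to
$\vphi\circ\Phi_i^{-1}$, extended by zero. The norms
$\|\vphi\circ\Phi_i^{-1}\|$ are bounded by \eqref{eq:timeone}, so
\[
 \int_B\big((D_{i,0}\circ\Phi_i)^P-1\big)\,dy
 \le9P\,c_i^n\sqrt{\lambda_i}\;\|\vphi\circ\Phi_i^{-1}\|\longrightarrow0 .
\]
As $c_i\to1$, this proves the second part of \eqref{eq:charts}.
\end{proof}

\section{Epsilon regularity}\label{sec:eps}

It remains to convert \eqref{eq:charts} into information about $d_p$. The Ricci
flow plays no further role. Fix $p\in(n,\infty)$, and write $\alpha=1-n/p$ and
$d=d_{p,\euc}$. The Euclidean gradient of $f$ is denoted by $\pa f$.

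\subsection{Two lemmas on the $d_p$ distance}

Directly from the definition,
\begin{equation}\label{eq:scaling}
 d_{p,\rho^{-2}g}=\rho^{-\alpha}\,d_{p,g}.
\end{equation}
By this and the symmetries of $\R^n$, we have $d(y,z)=S|y-z|^\alpha$ for a
constant $S=S(n,p)>0$, which is finite by Morrey's inequality. In particular,
the Euclidean $d_p$ balls are round:
\begin{equation}\label{eq:round}
 E(r):=\B_{p,\euc}(0,r)=B\big(0,(r/S)^{1/\alpha}\big).
\end{equation}
Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ near the
origin, and let $\chi_L=\chi(\cdot/L)$. Then
\begin{equation}\label{eq:cutoff}
 \|\pa\chi_L\|_{L^p}=L^{-\alpha}\|\pa\chi\|_{L^p}\to0\qquad\text{as }L\to\infty .
\end{equation}
This allows us to compute $d$ with the smaller class of functions
\[
 \mathcal F=\{f\in C_c^\infty(\R^n):\|\pa f\|_{L^p}<1\}.
\]

\begin{lemma}\label{lem:euclid}
For all $y,z\in\R^n$ we have $d(y,z)=\sup_{f\in\mathcal F}|f(y)-f(z)|$.
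\end{lemma}

\begin{proof}
Every element of $\mathcal F$ is admissible. Conversely, let $f$ be admissible.
After truncating $f$ at the levels $f(y)$ and $f(z)$, we may assume that it is
bounded. For large $L$, the function $\chi_Lf$ agrees with $f$ at $y$ and $z$,
and $\|\pa(\chi_Lf)\|_{L^p}\le1+o(1)$ by \eqref{eq:cutoff}. Mollifying
$\chi_Lf$ and multiplying by a constant slightly less than $1$, we obtain
elements of $\mathcal F$ whose values at $y$ and $z$ are arbitrarily close to
those of $f$.
\end{proof}

In the next lemma we identify $B(0,L_i)$ with its image under $\Phi_i$. The
distance $d_i=d_{p,g_i}$ is always that of the whole manifold $M_i$.

\begin{lemma}[Convergence of $d_p$]\label{lem:dp}
Suppose that $(M_i,g_i,x_i)$ satisfy the conclusion of
Theorem~\ref{thm:charts}. Then:
\begin{enumerate}
\item[(a)] there is $L<\infty$ such that $\B_{p,g_i}(x_i,2)\subset B(0,L)$ for
all large $i$;
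\item[(b)] $d_i\to d$ uniformly on compact subsets of $\R^n\times\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:charts}, on $B(0,L_i)$ we have
\begin{equation}\label{eq:energy}
 \Lambda_i^{-(n+p)}|\pa f|^p\,dy\le|\na f|_{g_i}^p\,d\vol_{g_i}
 \le\Lambda_i^{n+p}|\pa f|^p\,dy .
\end{equation}
Since $\Lambda_i^{n+p}\to1$ in $L^1_{loc}$, each fixed $f\in\mathcal F$,
extended by zero, is admissible on $M_i$ for all large $i$.

For (a), use \eqref{eq:cutoff} to choose $L$ with $2\chi_L\in\mathcal F$. This
function equals $2$ at $x_i$ and vanishes on $M_i\setminus B(0,L)$. Hence
$d_i(x_i,\cdot)\ge2$ on $M_i\setminus B(0,L)$ for large $i$.

For (b), it suffices to show that $d_i(y_i,z_i)\to d(y,z)$ whenever $y_i\to y$
and $z_i\to z$ in $\R^n$. Each $f\in\mathcal F$ gives
$\liminf d_i(y_i,z_i)\ge|f(y)-f(z)|$. By Lemma~\ref{lem:euclid}, it follows that
$\liminf d_i(y_i,z_i)\ge d(y,z)$.

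Suppose that $\limsup d_i(y_i,z_i)>d(y,z)$. Along a subsequence there are then
$\eta>0$ and admissible functions $f_i$ on $M_i$ with
\begin{equation}\label{eq:contra}
 f_i(x_i)=0,\qquad\qquad |f_i(y_i)-f_i(z_i)|\ge d(y,z)+\eta .
\end{equation}
Let $B\subset\R^n$ be a ball and let $n<q<p$. H\"older's inequality,
\eqref{eq:energy} and \eqref{eq:charts} give
\[
 \int_B|\pa f_i|^q\,dy
 \le\Big(\int_B\Lambda_i^{-(n+p)}|\pa f_i|^p\,dy\Big)^{\frac qp}
    \Big(\int_B\Lambda_i^{\frac{(n+p)q}{p-q}}\,dy\Big)^{1-\frac qp}
 \le|B|^{1-\frac qp}+o(1).
\]
By Morrey's inequality and the Arzel\`a--Ascoli theorem, a further subsequence
converges locally uniformly to a continuous function $f$ on $\R^n$. Weak lower
semicontinuity shows that $\int_B|\pa f|^q\,dy\le|B|^{1-q/p}$ for all such $B$
and $q$. Let $q\uparrow p$, using Fatou's lemma, and then let $B$ exhaust
$\R^n$. We find that $f$ is admissible on $\R^n$. But \eqref{eq:contra} gives
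$|f(y)-f(z)|\ge d(y,z)+\eta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We can now conclude by a contradiction argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to prove \eqref{eq:GH} and \eqref{eq:vol} for $r=2$. Indeed, if
$r=2\rho^\alpha$ with $\rho\le1$, then $\rho^{-2}g$ still satisfies
\eqref{eq:hyp}. By \eqref{eq:scaling} and \eqref{eq:round}, the two conclusions
for $\rho^{-2}g$ at radius $2$ are equivalent to those for $g$ at radius $r$.

Suppose that no $\delta$ works for $r=2$. Then there are counterexamples
$(M_i,g_i,x_i)$ with $R_{g_i}\ge-K$ and $\nu(g_i,2)\ge-1/i$. Pass to the
subsequence given by Theorem~\ref{thm:charts}, and write
$\B_i=\B_{p,g_i}(x_i,2)$. By Lemma~\ref{lem:dp}, there is a fixed ball
$B\subset\R^n$ that contains $E(2)$ and, for large $i$, contains $\B_i$.
Moreover $\eta_i=\sup_{B\times B}|d_i-d|\to0$. It follows that
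\begin{equation}\label{eq:sandwich}
 E(2-\eta_i)\subset\B_i\subset E(2+\eta_i).
\end{equation}
By \eqref{eq:round} and \eqref{eq:sandwich}, the Hausdorff distance
$d_H(\B_i,E(2))$ in $(\R^n,d)$ tends to zero, and $|\B_i|\to|E(2)|$. Hence
\[
 d_{GH}\big((\B_i,d_i),(E(2),d)\big)\le\eta_i+d_H(\B_i,E(2))\to0 .
\]
Since $\Lambda_i^{-n}\,dy\le d\vol_{g_i}\le\Lambda_i^n\,dy$, we also have
\[
 \big|\vol_{g_i}(\B_i)-|\B_i|\big|\le\int_B(\Lambda_i^n-1)\,dy\to0 .
\]
So \eqref{eq:GH} and \eqref{eq:vol} hold at $x_i$ with $r=2$ for all large $i$,
which is a contradiction. Finally, the doubling inequality follows from
\eqref{eq:vol} and \eqref{eq:round}.
\end{proof}

\end{document}
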